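\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.45cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thmA}{Theorem (Corollary \ref{class})}
\newtheorem*{thmB}{Theorem (Corollary \ref{bij})}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\qpp}{\mathbb{Q}_{p^2}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sym}{\mathrm{Sym}}
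\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cind}{\textnormal{c-ind}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Mod-$p$ representations of $\UU(1,1)$: a direct proof]{A Direct Proof of the Classification of Irreducible mod-$p$ Representations of $\UU(1,1)(\qpp/\qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozio\l{} classified the smooth irreducible mod-$p$ representations of $\UU(1,1)(\qpp/\qp)$, and matched the supercuspidal $L$-packets with the regular endoscopic Langlands parameters. We give a short proof of both results from first principles. It uses neither the classification for $\GL_2(\qp)$ or $\SL_2(\qp)$ nor the structure theory of Hecke algebras. It assumes no admissibility and treats all primes alike.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The irreducible mod-$p$ representations of a $p$-adic reductive group are completely known in very few cases. For $\GL_2(\qp)$ the list is due to Barthel--Livn\'e \cite{BL} and Breuil \cite{Br}, with a complement by Berger \cite{Be}. Abdellatif \cite{Ab} deduced the list for $\SL_2(\qp)$. Building on these works, Kozio\l{} proved the following two theorems about the unramified unitary group $G=\UU(1,1)(\qpp/\qp)$ (\cite{Ko}, Corollaries 5.8 and 6.16).

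\begin{thmA}
Every smooth irreducible $\ol{\F}_p$-representation of $G$ is admissible and has a central character. Up to isomorphism, these representations are the characters, the twists of the Steinberg representation, the irreducible principal series, and $p(p+1)$ distinct supercuspidal representations $\pi_{k,\ell}$, indexed by the pairs $k\neq\ell$ in $\Z/(p+1)\Z$.
\end{thmA}

\begin{thmB}
The rule $\varphi_{k,\ell}\longleftrightarrow\{\pi_{k,\ell},\pi_{\ell,k}\}$ matches the equivalence classes of regular Langlands parameters coming from $\UU(1)\times\UU(1)$ bijectively with the supercuspidal $L$-packets of $G$. It commutes with twisting by characters.
\end{thmB}

Our $\pi_{k,\ell}$ is the representation written $(\omega^\ell\circ\det)\otimes\bpi_{[k-\ell-1]}$ in \cite{Ko}; see Remark \ref{dictionary}.

The proof in \cite{Ko} is the only one we know of. It rests on the four works just cited, on Abdellatif's study of principal series in rank one, and on the classification of simple modules for the pro-$p$-Iwahori--Hecke algebra of $\SL_2(\qp)$ together with their relation to representations. It then passes from $\SL_2(\qp)$ to $G$ by Clifford theory and by lifting projective representations, with a separate discussion for $p=2$. The proof below needs none of this. Its inputs are the tree and the standard decompositions of $\SL_2(\qp)$, the existence of fixed vectors for pro-$p$ groups, the list of irreducible representations of the finite group $\SL_2(\F_p)$, and local class field theory.

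The argument runs as follows. Let $K$ and $K'$ be the stabilizers of two adjacent vertices of the tree. We look for an eigenvector of $K\cap K'$ which generates an irreducible representation of $K$ and also one of $K'$. Such a vector generates an irreducible representation of $G$, essentially because $\zp$ is procyclic; the lemmas behind this are in Section \ref{hecke}. In Section \ref{nonsc} we treat the principal series, and show that a certain Hecke operator is nilpotent on suitable vectors of any supercuspidal representation. In Section \ref{sc} this nilpotence produces the desired vector. Thus each supercuspidal representation is obtained by gluing a representation of $K$ to one of $K'$ along a line. The similitude group exchanges $K$ and $K'$, which gives the $L$-packets at once. Section \ref{galois} computes the parameters.

Several of our tools have predecessors for other groups. Lemma \ref{simple} is a rank one case of the theory of Carter--Lusztig \cite{CL}. The gluing construction is the homology of a coefficient system, as in Pa\v{s}k\={u}nas's memoir \cite{Pa04}. The module $M(v)$ of Lemma \ref{chain}, and the decomposition into two halves used for Proposition \ref{props}(b), appear for $\GL_2(\qp)$ in \cite[\S4 and Theorem 1.2]{Pa10}, where Breuil's theorem is taken as known. The action of $\zp$ is also the basis of Emerton's proof of Breuil's theorem \cite{Em}, and of Gro\ss e-Kl\"onne's work on the half tree \cite{GK}. The restriction of principal series to the Borel subgroup was studied in \cite{Vi}. From \cite[\S\S3--5]{Pa07} we take two devices: applying the Weyl element to a Hecke relation, and passing to the last nonzero term in a sequence of Hecke translates.

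Proposition \ref{nilp} is an analogue of \cite[Corollary 3.3]{Pa07}. Such results are usually obtained by computing the Iwahori--Hecke action on a compact induction and comparing its quotients with principal series (see \cite{BL}, \cite{AX}, \cite{Da}). We replace both computations with short arguments on the Borel subgroup. This, and the use of Lemma \ref{chain} for the principal series and the supercuspidal representations alike, is what keeps the proof short.

\medskip
\noindent\textbf{Remark on Terminology.} An irreducible representation of $G$ is \emph{supercuspidal} if it is not a subquotient of any representation induced from a smooth character of the Borel subgroup. We will not need the notion of supersingularity.

\section{Notation}\label{notation}

Let $p$ be any prime. We write $\F=\ol{\F}_p$, and identify it with the residue field of $\ol{\mathbb{Q}}_p$. Representations and characters are smooth and have coefficients in $\F$. The span of the translates of a vector $v$ by a group $H$ is written $\F[H]v$.

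Let $E=\qpp$, with ring of integers $\oo$, conjugation $a\mapsto\ol a$, and norm one subgroup $\UU(1)$. Let $\omega:E^\times\to\F^\times$ be the character which is reduction on $\oo^\times$ and is trivial on $p$. Let $\mu_\lambda$ be the unramified character sending $p$ to $\lambda$. The characters of $E^\times$ are the $\mu_\lambda\omega^r$ with $\lambda\in\F^\times$ and $0\leq r<p^2-1$. Those of $\UU(1)$ are the $\omega^k$ with $k\in\Z/(p+1)\Z$.

For $b\in\qp$ and $a\in E^\times$, put
$$u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad u^-(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad h(a)=\begin{pmatrix}a&0\\0&\ol a^{-1}\end{pmatrix},$$
$$s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \beta=\begin{pmatrix}0&1\\p&0\end{pmatrix},\qquad s'=\beta s\beta^{-1},\qquad t=h(p)=ss'.$$
We work with the model
$$G=\{g\in\GL_2(E):\ol g^\top sg=s\}=\{g\in\GL_2(E):\ol g=\det(g)^{-1}g\}.$$
It is obtained from the model of \cite{Ko} by conjugating by $\mathrm{diag}(\sqrt\epsilon,1)$, where $\sqrt\epsilon\in\oo^\times$ has trace zero. We set
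$$T=h(E^\times),\qquad T_0=h(\oo^\times),\qquad T_1=h(1+p\oo),$$
$$U=u(\qp),\qquad U_n=u(p^n\zp),\qquad U^-_n=u^-(p^n\zp),\qquad B=UT=Ut^{\Z}T_0.$$
The kernel of $\det:G\to\UU(1)$ is $\SL_2(\qp)$, and $\det T_0=\UU(1)$ by Hilbert's Theorem 90. Hence $G=\SL_2(\qp)T_0$, and the characters of $G$ are the $\omega^k\circ\det$.

Let $K=G\cap\GL_2(\oo)$, and let $K_1$ be the kernel of reduction modulo $p$ on $K$. Put
$$K'=\beta K\beta^{-1},\qquad I=K\cap K'=T_0I(1),\qquad I(1)=U_0K_1=U_0T_1U_1^-.$$
Since $h(a)$ is a scalar multiple of $\mathrm{diag}(a\ol a,1)$, the group $G$ acts on the tree $\tree$ of $\SL_2(\qp)$ (see \cite[Chapter II]{Se}). The vertex set is $G/K\sqcup G/K'$ and the edge set is $G/I$. In particular, $K$ and $K'$ generate $G$. The usual decompositions of $\SL_2(\qp)$ give
$$K=I\sqcup U_0sI,\qquad G=BK=B\sqcup BsU=BI\sqcup BsI,\qquad BsI=BsU_0.$$
We will use the identities $tU_nt^{-1}=U_{n+2}$, $st=t^{-1}s$, $su^-(b)s^{-1}=u(-b)$, and
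\begin{equation}\label{bruhat}
su(b)=u(-b^{-1})\,h(b^{-1})\,u^-(b^{-1})\qquad(b\in\qp^\times).
\end{equation}

Conjugation by $\beta$ is an involution of $G$. It preserves $I$, sends $h(a)$ to $h(\ol a^{-1})$, and exchanges $(K,U_0,s)$ with $(K',U_1^-,s')$. The words ``by symmetry'' refer to this involution, and $\rho^\beta$ denotes the pullback of a representation $\rho$ along it.

A nonzero representation of a pro-$p$ group has a nonzero fixed vector. Since $I/I(1)$ is finite abelian, every nonzero representation of $G$ therefore contains an \emph{$I$-eigenvector}, that is, a nonzero vector spanning an $I$-stable line. Such a vector is fixed by $I(1)$. Finally, $\pi$ is admissible as soon as $\pi^{I(1)}$ is finite-dimensional. Indeed, if $H$ is open and normal in $I(1)$, then the $\F[I(1)/H]$-module $\pi^H$ has socle $\pi^{I(1)}$, so it embeds in a free module of finite rank.

\section{Hecke Operators}\label{hecke}

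\subsection{Weights}
Let $k\neq\ell$ in $\Z/(p+1)\Z$, and let $r=[k-\ell-1]$ be the representative of $k-\ell-1$ in $\{0,\dots,p-1\}$. The group $K$ acts by reduction on $\F^2=\F x\oplus\F y$, and we put
$$\sigma_{k,\ell}=(\omega^\ell\circ\det)\otimes\Sym^r(\F^2).$$
Write $X=u(1)-1$. We have $sx^r=y^r$, $X^ry^r=r!\,x^r$ and $Xx^r=0$. Hence $\sigma_{k,\ell}=\F[U_0]sx^r$ and $\sigma_{k,\ell}^{U_0}=\F x^r$. We call $x^r$ the \emph{highest vector}. It is an $I$-eigenvector, with
\begin{equation}\label{char}
h(a)x^r=\omega(a)^{r+(1-p)\ell}x^r\qquad(a\in\oo^\times).
\end{equation}
This character and the dimension $r+1$ together determine $(k,\ell)$.

\subsection{Simple Vectors}
Consider the following elements of the group algebra $\F[G]$:
$$S=\sum_{b=0}^{p-1}u(b)s=X^{p-1}s,\qquad S'=\beta S\beta^{-1}=\sum_{c=0}^{p-1}u^-(pc)s',\qquad \Phi=\sum_{b=0}^{p^2-1}u(b)t.$$
Since $SS'=\sum_{b,c}u(b-pc)t$, we have $SS'=\Phi$ on $U_0$-fixed vectors. In $\sigma_{k,\ell}$ we have
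\begin{equation}\label{Sweight}
Sx^r=0\quad\text{if }r<p-1,\qquad Sx^r=-x^r\quad\text{if }r=p-1.
\end{equation}

\begin{defi}
An $I$-eigenvector $v$ is \emph{$K$-simple} if $v\in\F[U_0]sv$. It is \emph{$K'$-simple} if $v\in\F[U_1^-]s'v$.
\end{defi}

\begin{lemm}\label{simple}
Let $v$ be an $I$-eigenvector in a representation of $G$.
\begin{enumerate}[(a)]
\item If $v$ is $K$-simple, then $\F[K]v$ is isomorphic to some $\sigma_{k,\ell}$, with $v$ as highest vector.
\item If $Sv=0$, then $v$ is $K$-simple. If $Sv\neq0$, then $Sv$ is a $K$-simple $I$-eigenvector.
\end{enumerate}
The same holds with $K'$, $S'$, $\sigma_{k,\ell}^\beta$ in place of $K$, $S$, $\sigma_{k,\ell}$. Moreover, $\Phi$ preserves each eigenspace of $I$.
\end{lemm}

\begin{proof}
Note that the normal subgroup $K_1$ acts trivially on $\F[K]v$.

(a) As $K=I\sqcup U_0sI$, we have $\F[K]v=\F[U_0]sv$. This is a cyclic module over $\F[U_0/U_1]=\F[X]/(X^p)$, so its $U_0$-invariants form the line $\F v$. Any nonzero $\SL_2(\zp)$-stable subspace thus contains $v$, and is everything. The irreducible representations of $\SL_2(\F_p)$ are the $\Sym^r(\F^2)$ with $0\leq r\leq p-1$ (\cite{BN}). By Schur's lemma, $\F[K]v$ is the twist of one of these by a character of $K/\SL_2(\zp)=\UU(1)$.

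(b) The vector $Sv=\sum_{u\in U_0/U_1}usv$ is fixed by $U_0K_1$, and $T_0$ acts on it by the $s$-conjugate of the character of $v$. For $0<b<p$, equation \eqref{bruhat} gives $su(b)s\in u(-b^{-1})sI$. Also $s^2\in I$. Therefore
$$sSv=cv+\theta sv,$$
where $c\in\F^\times$, and where the support of $\theta\in\F[U_0/U_1]$ consists of all the nonidentity elements. If $Sv=0$, this says that $v$ is $K$-simple. In any case, $XsSv=X\theta sv$. Here $X\theta\neq0$, since the coefficients of $\theta$ are not all equal. Every nonzero ideal of $\F[X]/(X^p)$ contains $X^{p-1}$, so $Sv=X^{p-1}sv\in\F[U_0]sSv$. This proves (b).

The statements for $K'$ follow by symmetry. Both $S$ and $S'$ conjugate the character of $T_0$ by $s$, which gives the last claim.
\end{proof}

\subsection{An Irreducibility Criterion}

\begin{lemm}\label{chain}
Let $v$ be an $I$-eigenvector in a representation of $G$, and suppose that $v\in\F[U_0]tv$. Put $M(v)=\sum_{n\geq0}\F[U_0]t^nv$.
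\begin{enumerate}[(a)]
\item The $U_0$-stable subspaces of $M(v)$ are totally ordered by inclusion. In particular, $M(v)^{U_0}=\F v$.
\item The representation $\F[B]v$ of $B$ is irreducible.
\end{enumerate}
\end{lemm}

\begin{proof}
Applying $t^n$ to the hypothesis gives $t^nv\in\F[U_0]t^{n+1}v$. So $M(v)$ is the increasing union of the spaces $\F[U_0]t^nv$. Each of these is a cyclic module over $\F[U_0/U_{2n}]=\F[X]/(X^{p^{2n}})$, a ring whose ideals are totally ordered. This proves (a).

A nonzero $w\in\F[B]v$ is a linear combination of vectors $ut^mv$ with $u\in U$ and $m\in\Z$. Hence $t^nw\in M(v)$ for large $n$. The space $\F[U_0]t^nw$ has a nonzero $U_0$-fixed vector, so it contains $v$. This proves (b).
\end{proof}

\section{Nonsupercuspidal Representations}\label{nonsc}

\subsection{Principal Series}
We identify characters of $B$ with characters of $T$, and with characters of $E^\times$ by means of $h$. For such a character $\psi$, let $\ind_B^G(\psi)$ be the space of locally constant $f:G\to\F$ with $f(bg)=\psi(b)f(g)$ for $b\in B$, on which $G$ acts by right translation. The Steinberg representation $\St$ is the quotient of $\ind_B^G(1)$ by the constants.

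Evaluation at $1$ gives an exact sequence of $B$-representations
$$0\longrightarrow W_\psi\longrightarrow\ind_B^G(\psi)\longrightarrow\psi\longrightarrow0.$$
Sending $f$ to the function $b\mapsto f(su(b))$ identifies $W_\psi$ with $C_c^\infty(\qp,\F)$, with $U$ acting by translations. Let $f_\psi\in W_\psi$ correspond to the characteristic function of $\zp$. It has support $BsI$, and is an $I$-eigenvector on which $T_0$ acts by the $s$-conjugate of $\psi$. The vector $t^nf_\psi$ corresponds to $\psi(t)^{-n}$ times the characteristic function of $p^{2n}\zp$. Hence
\begin{equation}\label{fpsi}
\Phi f_\psi=\psi(t)^{-1}f_\psi,\qquad W_\psi=\F[B]f_\psi,\qquad sf_\psi\notin W_\psi.
\end{equation}
By Lemma \ref{chain}, $W_\psi$ is irreducible under $B$.

\begin{theo}\label{nonscclass}
The following representations are irreducible, admissible and pairwise nonisomorphic, and they are exactly the nonsupercuspidal irreducible representations of $G$:
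\begin{itemize}
\item $\omega^k\circ\det$, for $k\in\Z/(p+1)\Z$;
\item $(\omega^k\circ\det)\otimes\St$, for $k\in\Z/(p+1)\Z$;
\item $\ind_B^G(\mu_\lambda\omega^r)$, for $\lambda\in\F^\times$ and $0\leq r<p^2-1$ such that $\lambda\neq1$ or $p-1\nmid r$.
\end{itemize}
\end{theo}

\begin{proof}
A subrepresentation of $\ind_B^G(\psi)$ which meets $W_\psi$ nontrivially contains $W_\psi$ and $sf_\psi$, so it is everything. Any other nonzero subrepresentation is a line on which $B$ acts by $\psi$. Thus $\ind_B^G(\psi)$ is irreducible unless $\psi$ extends to some $\omega^k\circ\det$, that is, unless $\psi=\omega^{(1-p)k}$. In that case it is an extension of $(\omega^k\circ\det)\otimes\St$ by $\omega^k\circ\det$. The former is isomorphic to $W_\psi$ over $B$, hence irreducible. This gives the list. Restriction to $B$ distinguishes the three families, and recovers $\psi$ in the third.

Since $B\backslash G/I(1)$ has two elements, the principal series are admissible. Now suppose that $f\in\ind_B^G(1)$ is fixed by $I(1)$ modulo constants. Then $g\mapsto gf-f$ is a homomorphism $I(1)\to\F$. Evaluating at $1$ shows that it kills $U_0T_1$, and evaluating at $s$ shows that it kills $U_1^-$. So $f$ is fixed by $I(1)$, and $\St^{I(1)}$ is the line spanned by the image of $f_1$. Hence $(\omega^k\circ\det)\otimes\St$ is admissible, and the action of $T_0$ on its $I(1)$-invariants determines $k$.
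\end{proof}

\subsection{Nilpotence of $\Phi$}

\begin{prop}\label{nilp}
Let $v$ be a $K$-simple vector in an irreducible representation $\pi$ of $G$. If $\pi$ is supercuspidal, then $\Phi^nv=0$ for some $n$.
\end{prop}

\begin{proof}
\emph{Step 1: the space $\F[\Phi]v$ is finite-dimensional.} Put $\sigma=\F[K]v$ and
$$N=\F[B]\otimes_{\F[T_0U_0]}\sigma=\bigoplus_{n\in\Z}\ \bigoplus_{u\in U/U_{2n}}ut^n\otimes\sigma.$$
The natural $B$-map $N\to\pi$ is onto, because $G=BK$. The group $T_0$ acts on the line $\sigma/X\sigma$ by a character. Extending it to a character $\psi$ of $B$, we get a surjection $N\to\psi$. If $N\to\pi$ were injective, Frobenius reciprocity would embed $\pi$ in $\ind_B^G(\psi)$. So the kernel is nonzero.

Translating by a large power of $t$, we see that the kernel meets the $U_0$-stable subspace
$$\bigoplus_{n\geq0}N_n,\qquad\text{where}\quad N_n=\bigoplus_{u\in U_0/U_{2n}}ut^n\otimes\sigma.$$
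It therefore contains a nonzero $U_0$-fixed vector of this subspace. A $U_0$-fixed vector of $N_n$ is determined by its component in $t^n\otimes\sigma$. That component is fixed by $U_{2n}$, so it lies in $t^n\otimes\sigma^{U_0}=\F(t^n\otimes v)$. Thus $N_n^{U_0}$ is spanned by $\sum_uut^n\otimes v=\Phi^n(1\otimes v)$. We conclude that $P(\Phi)v=0$ for some nonzero polynomial $P$.

\emph{Step 2: $\Phi$ has no nonzero eigenvalue on $\F[\Phi]v$.} Suppose that $\Phi w=\lambda w$, with $\lambda\neq0$ and $0\neq w\in\F[\Phi]v$. By Lemma \ref{simple}, $w$ is an $I$-eigenvector. Since $T=t^{\Z}\times T_0$, we can choose $\psi$ so that $f_\psi$ has the same $I$-character and the same $\Phi$-eigenvalue as $w$. Then
$$z=(f_\psi,w)\in\ind_B^G(\psi)\oplus\pi$$
is an $I$-eigenvector with $\Phi z=\lambda z$. Put $D=\F[G]z$ and $D_0=\F[B]z$. By Lemma \ref{chain}, $D_0$ is irreducible under $B$. Since $G=BI\sqcup BsI$, the class of $sz$ generates $D/D_0$ under $B$.

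For $0<b<p^2$, equation \eqref{bruhat} gives $su(b)t\in Bu^-(p^2/b)\subset BI$. Applying $s$ to the relation $\lambda z=\Phi z$, we obtain
$$\lambda sz\equiv stz=t^{-1}sz\pmod{D_0}.$$
So the span of the class of $sz$ is stable under $t^{\Z}$, as well as under $T_0$. It is fixed by $U_1$, hence by $\bigcup_nt^{-n}U_1t^n=U$. Therefore $D=D_0+\F sz$.

The first projection $D\to\ind_B^G(\psi)$ is nonzero on $D_0$, hence injective there. It sends $D_0$ into $W_\psi$, and $sz$ outside $W_\psi$. So it is injective on $D$. The second projection maps $D$ onto $\pi$. Thus $\pi$ is a subquotient of $\ind_B^G(\psi)$, a contradiction.

The two steps show that $\Phi$ is nilpotent on $\F[\Phi]v$.
\end{proof}

\section{Supercuspidal Representations}\label{sc}

\subsection{Construction}
Let $k\neq\ell$ in $\Z/(p+1)\Z$, and let $r=[k-\ell-1]$. Consider the representation $\sigma=\sigma_{k,\ell}$ of $K$ and the representation $\sigma'=\sigma_{\ell,k}^\beta$ of $K'$, with highest vectors $v$ and $v'$. Their dimensions are $r+1$ and $p-r$. The group $I$ acts on $v$ and $v'$ by the same character. This follows from \eqref{char}, from $\omega(\ol a^{-1})=\omega(a)^{-p}$, and from the congruences
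$$-p\bigl(p-1-r+(1-p)k\bigr)\equiv-p\bigl(-pr+(1-p)\ell\bigr)\equiv r+(1-p)\ell\pmod{p^2-1}.$$

\begin{defi}\label{defsc}
Writing $\cind_H^G(\rho)=\F[G]\otimes_{\F[H]}\rho$, we set
$$\pi_{k,\ell}=\bigl(\cind_K^G(\sigma)\oplus\cind_{K'}^G(\sigma')\bigr)\big/\,\F[G](v-v').$$
\end{defi}

It is immediate from the definition that
\begin{equation}\label{symm}
\pi_{k,\ell}^\beta\cong\pi_{\ell,k},\qquad(\omega^j\circ\det)\otimes\pi_{k,\ell}\cong\pi_{k+j,\ell+j}.
\end{equation}

The numerator in Definition \ref{defsc} is a direct sum indexed by the vertices of $\tree$, with summand $g\sigma$ at $gK$ and summand $g\sigma'$ at $gK'$. The denominator is spanned by vectors $d_e=g(v-v')$, one for each edge $e=gI$. The components of $d_e$ are nonzero exactly at the two ends of $e$. A nontrivial linear combination of the $d_e$ has a nonzero component at each leaf of the finite forest formed by the edges involved, so at two or more vertices. Consequently $\sigma$ and $\sigma'$ inject into $\pi_{k,\ell}$. We view them as subspaces, so that $v=v'\neq0$.

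\begin{prop}\label{props}\hfill
\begin{enumerate}[(a)]
\item The representation $\pi_{k,\ell}$ is irreducible, even under $B$.
\item We have $\pi_{k,\ell}^{I(1)}=\F v$. In particular, $\pi_{k,\ell}$ is admissible.
\item The representations $\pi_{k,\ell}$ are supercuspidal and pairwise nonisomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\pi=\pi_{k,\ell}$.

(a) We have $\sigma'=\F[U_1^-]s'v$ and $t=ss'$, so $sv\in s\sigma'=t\sigma'=\F[U_1]tv$. Since $\sigma=\F[U_0]sv$, we get
\begin{equation}\label{key}
\sigma+t\sigma'\subset\F[U_0]tv.
\end{equation}
In particular, Lemma \ref{chain} applies to $v$. As $G=BK$, we have $\pi=\F[B]\sigma=\F[B]v$, which is irreducible.

(b) Let $o$ and $o'$ be the vertices with stabilizers $K$ and $K'$, and let $e_0$ be the edge joining them. Removing $e_0$ cuts $\tree$ into two $I$-stable halves $\tree^+\ni o$ and $\tree^-\ni o'$. Let $\pi^\pm\subset\pi$ be the image of the sum of the summands at vertices of $\tree^\pm$. These subspaces are $I$-stable, and
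$$\pi=\pi^++\pi^-,\qquad\pi^+\cap\pi^-=\F v.$$
To see the second equality, suppose that $c^+-c^-=\sum_e\lambda_ed_e$ with $c^\pm$ supported on $\tree^\pm$. Keeping only the components on $\tree^+$ gives $c^+=\lambda_{e_0}v+\sum_{e\subset\tree^+}\lambda_ed_e$, whose image lies in $\F v$.

The vertices of $\tree^+$ are the $U_0$-translates of the vertices of the ray $o,\,to',\,to,\,t^2o',\dots$. So \eqref{key} gives $\pi^+\subset M(v)$. By Lemma \ref{chain}, $(\pi^+)^{U_0}=\F v$. By symmetry, $(\pi^-)^{U_1^-}=\F v$.

Since $\dim\sigma+\dim\sigma'=p+1\geq3$, we may assume by symmetry that $\dim\sigma\geq2$. Let $w=w^++w^-$ be fixed by $I(1)$, with $w^\pm\in\pi^\pm$. For $u\in U_0$ we have
$$uw^+-w^+=w^--uw^-\in\pi^+\cap\pi^-=\F v.$$
Thus $\F v+\F w^+$ is a $U_0$-stable subspace of $M(v)$ of dimension at most $2$. By Lemma \ref{chain}(a), it is contained in $\sigma$. Hence $U_1^-\subset K_1$ fixes $w^+$. It then fixes $w^-$ too, so $w^-\in\F v$. We conclude that $w\in\sigma^{U_0}=\F v$.

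(c) By (b), $\pi$ determines $\F[K]\pi^{I(1)}=\sigma_{k,\ell}$, and so it determines $(k,\ell)$. By \eqref{Sweight}, $Sv$ and $S'v$ are multiples of $v$. At least one of them vanishes, as $\sigma$ and $\sigma'$ do not both have dimension $p$. So $\Phi$ kills $\pi^{I(1)}$. In view of \eqref{fpsi}, $\pi$ is neither a principal series nor a twist of $\St$. It is not a character, since $\dim\pi\geq2$. By Theorem \ref{nonscclass}, it is supercuspidal.
\end{proof}

\subsection{Classification}

\begin{theo}\label{scclass}
Every irreducible supercuspidal representation $\pi$ of $G$ is isomorphic to some $\pi_{k,\ell}$.
\end{theo}

\begin{proof}
By Lemma \ref{simple}(b), $\pi$ contains a $K$-simple vector $v_0$. By Proposition \ref{nilp}, the sequence
$$v_0,\quad S'v_0,\quad SS'v_0,\quad S'SS'v_0,\quad\dots$$
reaches zero. Let $v$ be its last nonzero term. By Lemma \ref{simple}(b), the nonzero terms are alternately $K$-simple and $K'$-simple, and $v$ is both, because the next operator kills it.

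Apply Lemma \ref{simple}(a) to $\F[K]v$ and $\F[K']v$. Say that $\F[K]v\cong\sigma_{k,\ell}$, and let $r+1$ and $r'+1$ be the two dimensions. For $a\in\zp^\times$, the element $h(a)$ acts on $v$ by $\omega(a)^r$ and also by $\omega(a)^{-r'}$. Hence $r+r'$ is $0$, $p-1$ or $2(p-1)$. In the first case $\F v$ is stable under $K$ and $K'$, so $\pi$ is a character, which is excluded. In the third case \eqref{Sweight} gives $Sv\neq0$ and $S'v\neq0$, contrary to the choice of $v$. So $r'=p-1-r$.

Now $\F[K']v$ and $\sigma_{\ell,k}^\beta$ have the same dimension, and $I$ acts on their highest vectors by the same character. They are therefore isomorphic. Definition \ref{defsc} then provides a nonzero map $\pi_{k,\ell}\to\pi$, and both sides are irreducible.
\end{proof}

\begin{coro}\label{class}
The representations listed in Theorem \ref{nonscclass}, together with the $\pi_{k,\ell}$ for $k\neq\ell$ in $\Z/(p+1)\Z$, represent each isomorphism class of smooth irreducible representations of $G$ exactly once. All of them are admissible and have a central character.
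\end{coro}

\begin{proof}
Combine Theorem \ref{nonscclass}, Proposition \ref{props} and Theorem \ref{scclass}. A central character exists because the center of $G$ lies in $I$, and an irreducible representation is generated by an $I$-eigenvector.
\end{proof}

\begin{rema}\label{dictionary}
We check that our labels agree with those of \cite[Definition 5.5]{Ko}; no proof in this paper depends on this. There $(\omega^\ell\circ\det)\otimes\bpi_r$ is the extension to $G$ of a representation $\pi_r=\F[\SL_2(\qp)]v_r$ for which $T_0$ acts on $v_r$ by the character \eqref{char}. The vector $v_r\neq0$ is the image of $1\otimes x^r$ in the cokernel of the Barthel--Livn\'e operator on the compact induction of $\Sym^r(\F^2)$ to $\GL_2(\qp)$. The formula for that operator (\cite[Lemma 3.1]{Pa07}) says that $S'v_r=0$ if $r>0$, and $S'v_r=-v_r$ if $r=0$.

Lemma \ref{simple} and Proposition \ref{props}(a) hold for $\SL_2(\qp)$, with the same proofs. So $v_r$ generates an irreducible representation of $K'\cap\SL_2(\qp)$, of dimension $r'+1$ say. As above, $p-1$ divides $r+r'$, and \eqref{Sweight} shows that $r'=p-1$ exactly when $r=0$. Thus $r'=p-1-r$. For $k=\ell+r+1$, it follows that $\pi_r$ is a nonzero quotient of the irreducible representation $\pi_{k,\ell}|_{\SL_2(\qp)}$. Since $G=\SL_2(\qp)T_0$, we obtain
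$$\pi_{k,\ell}\cong(\omega^\ell\circ\det)\otimes\bpi_{[k-\ell-1]}.$$
\end{rema}

\subsection{$L$-packets}
The similitude group $\mathrm{GU}=\{g\in\GL_2(E):\ol g^\top sg\in\qp^\times s\}$ normalizes $G$. Its orbits on isomorphism classes of irreducible representations of $G$ are called \emph{$L$-packets}. An $L$-packet is \emph{supercuspidal} if its members are.

\begin{prop}\label{packets}
The supercuspidal $L$-packets are the two-element sets $\{\pi_{k,\ell},\pi_{\ell,k}\}$. All other $L$-packets have one element.
\end{prop}

\begin{proof}
The similitude factors of scalar matrices are the norms from $E^\times$, that is, the elements of even valuation. The factor of $\beta$ is $-p$. So $\mathrm{GU}=E^\times G\sqcup\beta E^\times G$, and the $L$-packet of $\pi$ is $\{\pi,\pi^\beta\}$. The first claim now follows from \eqref{symm} and Corollary \ref{class}. For the second, note that $\beta s$ is diagonal. Conjugation by it preserves each $\ind_B^G(\psi)$ up to isomorphism. It then preserves each composition factor, since distinct factors have different dimensions.
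\end{proof}

\section{Galois Groups and Representations}\label{galois}

\subsection{Galois Groups}
Let $\gal_E\subset\gal_{\qp}$ be the absolute Galois groups of $E$ and $\qp$. We normalize local class field theory so that uniformizers go to geometric Frobenius elements, and fix $\Fr\in\gal_{\qp}$ lifting the image of $p^{-1}$. The reciprocity map identifies the characters of $\gal_E$ with those of $E^\times$. By its compatibility with transfer and with conjugation, $\Fr^2\in\gal_E$ corresponds to $p^{-1}$, and conjugation by $\Fr$ corresponds to $a\mapsto\ol a$.

Let $\omega_2$ and $\nu$ be the characters of $\gal_E$ corresponding to $\omega$ and $\mu_{-1}$. Thus $\omega_2$ is the fundamental character of level two, extended so as to be trivial on $\Fr^2$.

\subsection{$L$-groups}
We recall the definitions of \cite[\S6]{Ko}, which are modelled on \cite{Ro}. The $L$-groups of $G$ and of its endoscopic group $J=\UU(1)\times\UU(1)$ are
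$${}^LG=\GL_2(\F)\rtimes\gal_{\qp},\qquad{}^LJ=(\F^\times\times\F^\times)\rtimes\gal_{\qp}.$$
In both cases $\gal_E$ acts trivially. The element $\Fr$ acts by $g\mapsto\det(g)^{-1}g$ in the first case, and by inversion in the second. Viewing the matrix $s$ in $\GL_2(\F)$, the endoscopic embedding $\xi:{}^LJ\to{}^LG$ is given by
$$(a,b)\longmapsto\mathrm{diag}(a,b),\qquad\Fr\longmapsto s\,\Fr,\qquad\gamma\longmapsto\nu(\gamma)\gamma\quad(\gamma\in\gal_E).$$

A \emph{Langlands parameter} is a continuous homomorphism from $\gal_{\qp}$ to an $L$-group which splits the projection to $\gal_{\qp}$. \emph{Equivalence} means conjugacy under $\GL_2(\F)$ or $\F^\times\times\F^\times$, respectively. The \emph{twist} $\varphi\otimes\omega_2^{(1-p)j}$ of a parameter $\varphi$ for $G$ takes the same value as $\varphi$ at $\Fr$, and takes the value $\omega_2(\gamma)^{(1-p)j}\varphi(\gamma)$ at $\gamma\in\gal_E$.

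\subsection{Langlands Parameters}

\begin{prop}\label{Jparams}
For $k,\ell\in\Z/(p+1)\Z$, the formulas
$$\eta_{k,\ell}(\Fr)=\Fr,\qquad\eta_{k,\ell}(\gamma)=\bigl(\omega_2(\gamma)^{(1-p)k},\,\omega_2(\gamma)^{(1-p)\ell}\bigr)\gamma\quad(\gamma\in\gal_E)$$
define a parameter for $J$. Every parameter for $J$ is equivalent to one of these.
\end{prop}

\begin{proof}
Conjugating a parameter $\eta$ by $(a,b)$ multiplies $\eta(\Fr)$ by $(a^2,b^2)$. So we may assume $\eta(\Fr)=\Fr$. On $\gal_E$, the map $\eta$ is given by two characters. Conversely, a pair of characters defines a homomorphism with $\eta(\Fr)=\Fr$ exactly when each character $\chi$ of the pair satisfies
$$\chi(\Fr^2)=1,\qquad\chi(\Fr\,\gamma\,\Fr^{-1})=\chi(\gamma)^{-1}.$$
The first condition says that $\chi=\omega_2^m$ for some $m$. The second then says that $pm\equiv-m\pmod{p^2-1}$, that is, $p-1\mid m$.
\end{proof}

\begin{defi}
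Put $\varphi_{k,\ell}=\xi\circ\eta_{k,\ell}$, so that
$$\varphi_{k,\ell}(\Fr)=s\,\Fr,\qquad\varphi_{k,\ell}(\gamma)=\nu(\gamma)\begin{pmatrix}\omega_2(\gamma)^{(1-p)k}&0\\0&\omega_2(\gamma)^{(1-p)\ell}\end{pmatrix}\gamma\quad(\gamma\in\gal_E).$$
This parameter and its equivalence class are called \emph{regular} when $k\neq\ell$.
\end{defi}

\begin{lemm}\label{equiv}
The parameters $\varphi_{k,\ell}$ and $\varphi_{k',\ell'}$ are equivalent exactly when $\{k,\ell\}=\{k',\ell'\}$.
\end{lemm}

\begin{proof}
The equivalence class of $\varphi_{k,\ell}$ determines the representation $\nu\omega_2^{(1-p)k}\oplus\nu\omega_2^{(1-p)\ell}$ of $\gal_E$. This determines $\{k,\ell\}$, since $\omega_2^{1-p}$ has order $p+1$. Conversely, $s$ commutes with $\Fr$ in ${}^LG$, because $\det s=1$. So conjugation by $s$ carries $\varphi_{k,\ell}$ to $\varphi_{\ell,k}$.
\end{proof}

\begin{coro}\label{bij}
The rule
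$$\varphi_{k,\ell}\longleftrightarrow\{\pi_{k,\ell},\,\pi_{\ell,k}\}=\bigl\{(\omega^\ell\circ\det)\otimes\bpi_{[k-\ell-1]},\ (\omega^k\circ\det)\otimes\bpi_{[\ell-k-1]}\bigr\}$$
is a bijection from the equivalence classes of regular parameters factoring through ${}^LJ$ to the supercuspidal $L$-packets of $G$. Twisting by $\omega_2^{(1-p)j}$ on the left corresponds to twisting by $\omega^j\circ\det$ on the right.
\end{coro}

\begin{proof}
Both sides are indexed, without repetition, by the two-element subsets $\{k,\ell\}$ of $\Z/(p+1)\Z$. On the left this follows from Proposition \ref{Jparams} and Lemma \ref{equiv}. On the right it follows from Corollary \ref{class} and Proposition \ref{packets}. Both twists replace $\{k,\ell\}$ by $\{k+j,\ell+j\}$, by the formula for $\varphi_{k,\ell}$ and by \eqref{symm}.
\end{proof}

\begin{thebibliography}{Pa10}

\bibitem[Ab]{Ab} R.~Abdellatif, \emph{Classification des repr\'esentations modulo $p$ de $\SL(2,F)$}, Bull. Soc. Math. France \textbf{142} (2014), 537--589.

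\bibitem[AX]{AX} R.~Abdellatif and P.~Xu, \emph{Irreducible $p$-modular representations of unramified $U(2,1)$}, arXiv:1608.00897.

\bibitem[BL]{BL} L.~Barthel and R.~Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994), 261--292.

\bibitem[Be]{Be} L.~Berger, \emph{Central characters for smooth irreducible modular representations of $\GL_2(\qp)$}, Rend. Semin. Mat. Univ. Padova \textbf{128} (2012), 1--6.

\bibitem[BN]{BN} R.~Brauer and C.~Nesbitt, \emph{On the modular characters of groups}, Ann. of Math. (2) \textbf{42} (1941), 556--590.

\bibitem[Br]{Br} C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\qp)$. I}, Compositio Math. \textbf{138} (2003), 165--188.

\bibitem[CL]{CL} R.~W.~Carter and G.~Lusztig, \emph{Modular representations of finite groups of Lie type}, Proc. London Math. Soc. (3) \textbf{32} (1976), 347--384.

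\bibitem[Da]{Da} A.~Das, \emph{A restriction problem for mod-$p$ representations of $\SL_2(F)$}, arXiv:2412.11751.

\bibitem[Em]{Em} M.~Emerton, \emph{On a class of coherent rings, with applications to the smooth representation theory of $\GL_2(\qp)$ in characteristic $p$}, preprint, 2008.

\bibitem[GK]{GK} E.~Gro\ss e-Kl\"onne, \emph{$p$-torsion coefficient systems for $\SL_2(\qp)$ and $\GL_2(\qp)$}, arXiv:1408.3367.

\bibitem[Ko]{Ko} K.~Kozio\l, \emph{A classification of the irreducible mod-$p$ representations of $\UU(1,1)(\qpp/\qp)$}, Ann. Inst. Fourier \textbf{66} (2016), 1545--1582. Numbering follows arXiv:1210.0646.

\bibitem[Pa04]{Pa04} V.~Pa\v{s}k\={u}nas, \emph{Coefficient systems and supersingular representations of $\GL_2(F)$}, M\'em. Soc. Math. Fr. \textbf{99} (2004).

\bibitem[Pa07]{Pa07} V.~Pa\v{s}k\={u}nas, \emph{On the restriction of representations of $\GL_2(F)$ to a Borel subgroup}, Compositio Math. \textbf{143} (2007), 1533--1544; arXiv:math/0610156.

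\bibitem[Pa10]{Pa10} V.~Pa\v{s}k\={u}nas, \emph{Extensions for supersingular representations of $\GL_2(\qp)$}, Ast\'erisque \textbf{331} (2010), 317--353; arXiv:0710.1053.

\bibitem[Ro]{Ro} J.~Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. 123, Princeton University Press, 1990.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Vi]{Vi} M.-F.~Vign\'eras, \emph{S\'erie principale modulo $p$ de groupes r\'eductifs $p$-adiques}, Geom. Funct. Anal. \textbf{17} (2008), 2090--2112.

\end{thebibliography}

\end{document}
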